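# Regularity of the Moduli Spaces of Instanton Bundles $MI_{\mathbb P^3}(6)$ and $MI_{\mathbb P^3}(7)$

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

A mathematical instanton bundle of charge $k\ge1$ is a vector bundle $E$ of rank $2$ on $\mathbb P^3=\mathbb P^3(\mathbb C)$ with
$$c_1(E)=0,\qquad c_2(E)=k,\qquad H^0(E)=H^1(E(-2))=0 .$$
Such bundles originate in the solution of the self-duality equations on $S^4$ [ADHM]. Their moduli space $MI_{\mathbb P^3}(k)$ has tangent space $H^1(S^2E)$ and obstruction space $H^2(S^2E)$ at $E$. It is regular of dimension $8k-3$ at $E$ exactly when $H^2(S^2E)=0$.

The question whether this group always vanishes dates from the late 1970s. Vanishing was established for $k\le4$ in [B], [H], [ES], [LeP]. Katsylo and Ottaviani [KO] proved it for $k=5$, and a second proof is in [CTT]. For arbitrary $k$ it is known when $H^0(E(1))\ne0$ [NT] and when $E$ has a jumping line of order $k$ [R], [S]. Our main result is the following.

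**Theorem 0.1.** *For $k\le 7$ every instanton bundle of charge $k$ satisfies $H^2(S^2E)=0$. In particular, $MI_{\mathbb P^3}(6)$ and $MI_{\mathbb P^3}(7)$ are regular, of pure dimensions $45$ and $53$.*

It is a consequence of a criterion that holds in every charge.

**Theorem 0.2.** *If $E$ is an instanton bundle and $h^0(E(3))\ge5$, then $H^2(S^2E)=0$.*

Jardim and Verbitsky [JV] state that $MI_{\mathbb P^3}(k)$ is regular for all $k$. They deduce this from the assertion that the moduli space of framed instantons of any rank $r$ and charge $c$ is smooth of dimension $4rc$. That assertion is false for $(r,c)=(4,6)$, as we show in Proposition 4.1. We know of no other proof of regularity for any $k\ge6$. Theorem 0.1 supplies the smoothness statement that [MT] takes from [JV] in its proof of unirationality for $k=6,7$.

We do not settle the question for $k\ge8$, where the Riemann–Roch theorem no longer provides sections of $E(3)$.

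Zero curves of sections have been used to study $H^2(S^2E)$ before, for instance in [Ha]. The new point here is that an obstruction class can be differentiated. In rank $2$ the anticommutator of two traceless endomorphisms is a scalar, and for this reason the absence of a holomorphic connection on $E$ does no harm. Together with $H^1(E(-2))=0$, this attaches to each $s\in H^0(E(3))$ a linear differential form $\alpha_s$ that vanishes along the zero curve of $s$. We prove that $\alpha_s$ is either zero or a contact form. It follows that $\alpha_s=0$ on a pencil of sections, and this forces the class to vanish.

The forms $\alpha_s$ are constructed and studied in §1. In §2 we show that certain polynomials cannot annihilate an obstruction class. The theorems are proved in §3. In §4 we show that the vanishing fails for charge $6$ in rank $4$, and also in rank $2$ in characteristic $5$.

## §1. A description of obstructions by differential forms.

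In §§1–2 and in Lemmas 3.1 and 3.2, $E$ is an instanton bundle of charge $k$ such that
$$H^0(E(1))=0. \tag{1.1}$$
Let $\langle\ ,\ \rangle$ be the symplectic form of $E$. We identify $S^2E$ with the bundle of traceless endomorphisms of $E$. For such an endomorphism $\varphi$, the expression $\langle\varphi u,v\rangle$ is symmetric in $u$ and $v$. By Serre duality, $H^2(S^2E)^*=H^1(S^2E(-4))$. We fix a class
$$\xi\in H^1(S^2E(-4)),\qquad\text{and we put}\qquad U=H^0(E(3)).$$

By (1.1), every nonzero section of $E(2)$ vanishes on a curve. A nonzero $s\in U$ either vanishes on a curve $Y$ or has the form $ls'$, with $l$ linear and $s'\in H^0(E(2))$. In the first case $Y$ is a locally complete intersection, and the sequence
$$0\to\mathcal O(-3)\to E\to\mathcal I_Y(3)\to0$$
gives
$$\deg Y=k+9,\qquad \omega_Y\simeq\mathcal O_Y(2),\qquad H^0(\mathcal I_Y(2))=0,\qquad H^1(\mathcal I_Y(1))=0. \tag{1.2}$$
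For every plane $H$ we have $H^0(E_{|H}(-1))=0$, because $H^0(E(-1))=H^1(E(-2))=0$. Therefore $Y$ contains no plane curve of degree $\ge4$.

Choose a finite affine cover $\{W_a\}$ of $\mathbb P^3$, a symplectic frame of $E$ over each $W_a$, and a Čech cocycle $(\xi_{ab})_{a<b}$ representing $\xi$. In the frame over $W_a$, a section of $E(m)$ is a pair of homogeneous rational functions of degree $m$ in $x_0,\dots,x_3$. Let $\partial^a_i$ be the operator $\partial/\partial x_i$ applied to components in this frame, and put $d^a=\sum dx_i\,\partial_i^a$. We use the same notation for sections of $S^2E(m)$.

**Lemma 1.1.**

1. *For each $s\in U$ there are unique sections $t_a(s)\in H^0(W_a,E(-1))$ with $t_b(s)-t_a(s)=\xi_{ab}s$. They depend linearly on $s$.*
2. *There is a skew-symmetric $4\times4$ matrix $(\alpha_{ij})$ of quadratic forms on $U$ with the following property. On $W_a$ the form $\alpha_s=\sum\alpha_{ij}(s)\,x_i\,dx_j$ can be written as*
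$$\alpha_s=\langle t_a(s),d^as\rangle+\langle\gamma_a,s\rangle, \tag{1.3}$$
*where $\gamma_a=\sum\gamma_{a,i}\,dx_i$ and $\gamma_{a,i}\in H^0(W_a,E(-2))$.*
3. *If $s=ls'$ with $l$ linear, then $t_a(s)$ is divisible by $l$ and $\alpha_s=0$.*

*Proof.* On $W_a\cap W_b$ we have $\partial_i^b=\partial_i^a+\Gamma_i^{ab}$ on sections of $E(m)$. Here $(\Gamma_i^{ab})$ is a cocycle with values in $S^2E(-1)$, and $\sum x_i\Gamma_i^{ab}=0$. For a local section $\varphi$ of $S^2E(-4)$ put
$$D_i^a(\varphi,s)=(\partial_i^a\varphi)s+2\varphi\,\partial_i^as .$$
The symmetry of $\langle\varphi u,v\rangle$ and Euler's formula give
$$\langle D_i^a(\varphi,s),s\rangle=\frac{\partial}{\partial x_i}\langle\varphi s,s\rangle,\qquad \sum_i x_iD_i^a(\varphi,s)=(-4+6)\varphi s=2\varphi s. \tag{1.4}$$
Traceless $2\times2$ matrices satisfy $\Gamma\varphi+\varphi\Gamma=\operatorname{tr}(\Gamma\varphi)\cdot 1$. Hence
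$$D_i^b(\varphi,s)-D_i^a(\varphi,s)=[\Gamma_i^{ab},\varphi]s+2\varphi\Gamma_i^{ab}s=\operatorname{tr}(\Gamma_i^{ab}\varphi)\,s .$$
Thus the coboundary of the cochain $D_i^a(\xi_{ab},s)$ is $\operatorname{tr}(\Gamma_i^{ab}\xi_{bc})\,s$.

The functions $\operatorname{tr}(\Gamma_i^{ab}\xi_{bc})$ form a $2$-cocycle with values in $\mathcal O(-5)$. Since $H^2(\mathcal O(-5))=0$, it is the coboundary of a cochain $(\mu_i^{ab})$, which does not depend on $s$. So $D_i^a(\xi_{ab},s)-\mu_i^{ab}s$ is a $1$-cocycle with values in $E(-2)$. As $H^1(E(-2))=0$, there are sections $w_i^a(s)\in H^0(W_a,E(-2))$, linear in $s$, such that
$$D_i^a(\xi_{ab},s)-\mu_i^{ab}s=w_i^b(s)-w_i^a(s). \tag{1.5}$$

Since $\sum x_i\Gamma_i^{ab}=0$, the cochain $\sum x_i\mu_i^{ab}$ is a cocycle with values in $\mathcal O(-4)$. Write it as $\nu^b-\nu^a$, and set
$$t_a(s)=\tfrac12\Big(\sum_i x_iw_i^a(s)+\nu^as\Big).$$
By (1.4) and (1.5), $t_b(s)-t_a(s)=\xi_{ab}s$. These sections are unique because $H^0(E(-1))=0$. This proves (1).

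Again by (1.4) and (1.5), the expression
$$A_i=\frac{\partial}{\partial x_i}\langle t_a(s),s\rangle-\langle w_i^a(s),s\rangle$$
does not depend on $a$. It is therefore a linear form in $x_0,\dots,x_3$, and it depends quadratically on $s$. The function $\langle t_a(s),s\rangle$ has degree $2$, so
$$\sum x_iA_i=2\langle t_a(s),s\rangle-\langle 2t_a(s)-\nu^as,\,s\rangle=0 .$$
Hence $\alpha_s=\sum A_i\,dx_i$ has a skew-symmetric coefficient matrix. It satisfies (1.3) with $\gamma_{a,i}=\partial_i^at_a(s)-w_i^a(s)$. This proves (2).

Let $s=ls'$. The cocycle $\xi_{ab}s'$ takes values in $E(-2)$, so it equals $t'_b-t'_a$ for some sections $t'_a$. By uniqueness, $t_a(s)=lt_a'$. By (1.3), each $A_i$ is a constant multiple of $l$. Now $\sum x_iA_i=0$ gives $\alpha_s=0$. $\square$

We shall use (1.3) locally. In an affine chart of $\mathbb P^3$ and in any local frame of $E$, write $s=(f_1,f_2)$ and $t_a(s)=(\tau_1,\tau_2)$. Then
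$$\alpha_s=\varepsilon\,(\tau_1\,df_2-\tau_2\,df_1)+f_1\beta_1+f_2\beta_2, \tag{1.6}$$
where $\varepsilon$ is a unit and $\beta_1,\beta_2$ are regular $1$-forms. In particular, at a zero $p$ of $s$, both $\alpha_s(p)$ and $d\alpha_s(p)$ lie in the ideal generated by $df_1(p)$ and $df_2(p)$ in the exterior algebra.

Let $\operatorname{Pf}(\alpha_s)$ denote the Pfaffian of the matrix $(\alpha_{ij}(s))$.

**Theorem 1.2.** *If $\operatorname{Pf}(\alpha_s)=0$, then $\alpha_s=0$.*

*Proof.* By Lemma 1.1 (3) we may assume that $s$ vanishes on a curve $Y$, which need not be reduced. Suppose that $\alpha_s\neq0$ and $\operatorname{Pf}(\alpha_s)=0$. Then
$$\alpha_s=x\,dy-y\,dx$$
for independent linear forms $x,y$. Let $L$ be the line $x=y=0$. We shall show that $Y$ lies on a quadric, contrary to (1.2).

The form $\alpha_s$ has no zeros outside $L$, and $d\alpha_s$ has no zeros on $L$. By (1.6), at each point of $Y$ one of $df_1,df_2$ is nonzero. So $Y$ is locally a divisor $\{f=0\}$ on a smooth surface $T$, and
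$$\alpha_{s|T}\in\mathcal O_T\,df+f\,\Omega^1_T. \tag{1.7}$$

Consider a primary component of $Y$ not supported on $L$. Near a general point of it, take analytic coordinates $v,z$ on $T$ with $f=v^n$. We may assume that $x\neq0$ there. For $u=y/x$, condition (1.7) says that $\partial u/\partial v\in(v^{n-1})$ and $\partial u/\partial z\in(v^n)$. Hence $u$ is constant modulo $v^n$. The component therefore lies, as a scheme, in a plane through $L$.

Let $p\in L$ be a singular point of $Y$. Then $df_1(p)$ and $df_2(p)$ span a line, and a generator of this line divides $dx\wedge dy$. So the Zariski tangent space of $Y$ at $p$, which is the tangent plane of $T$, contains $L$.

Replace $x,y$ by general linear combinations; this only multiplies $x\,dy-y\,dx$ by a constant. The components of $Y$ not supported on $L$ now group into plane curves
$$C_\kappa\subset\{y=\kappa x\},\qquad \kappa\in\mathbb C,$$
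which are disjoint outside $L$. Let $z$ be an affine coordinate along $L$. Near each singular point of $Y$ on $L\cap\bigcup C_\kappa$, the surface $T$ is a graph $y=g(x,z)$. The same holds near a general point of $L$ if $L$ is a multiple component of $Y$. On such a graph,
$$\alpha_{s|T}=(xg_x-g)\,dx+xg_z\,dz. \tag{1.8}$$

**(a) Suppose that $L\not\subset Y$.** We claim that $\mathcal O_Y(1)$ has a section $h$ whose restriction to each $C_\kappa$ is $\kappa y$. The map $\mathcal O_Y\to\bigoplus\mathcal O_{C_\kappa}$ is injective, so the claim is local. It needs proof only at a point $p\in L$ that lies on two or more of the $C_\kappa$.

Near $p$ write $f=\prod f_\kappa$, where $f_\kappa$ defines $C_\kappa$ on $T$. By (1.7) and (1.8), there is a regular function $A$ with
$$y=xg_x-Af_x\quad\text{on }Y.$$
Put
$$h=yg_x-A\sum_\kappa\kappa\,\frac{\partial f_\kappa}{\partial x}\,\frac f{f_\kappa}.$$
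On $C_\kappa$ the sum equals $\kappa f_x$. So $h=\kappa(xg_x-Af_x)=\kappa y$ on $C_\kappa$, which proves the claim.

By (1.2), $h$ is the restriction of a linear form. Then $y^2-xh$ is a nonzero quadratic form that vanishes on every $C_\kappa$, hence on $Y$.

**(b) Suppose that $L$ is a component of $Y$, of multiplicity $m\ge1$.** We first show that $m\ge3$. If no $C_\kappa$ occurs, then $m=k+9$.

Otherwise let $p\in L\cap C_\kappa$. Near $p$ the line $L$ is the divisor $x=0$ on $T$. So $g=xc$ for a regular function $c$, and $c=\kappa$ on $C_\kappa$. Thus no other $C_{\kappa'}$ passes through $p$, and near $p$ we have $Y=C_\kappa+m\operatorname{div}(x)$ on $T$. This holds at every zero of $x$ on $C_\kappa$, so adjunction gives
$$\mathcal O_{C_\kappa}(2)\simeq\omega_{Y|C_\kappa}\simeq\omega_{C_\kappa}(m)\simeq\mathcal O_{C_\kappa}(\deg C_\kappa-3+m).$$
Hence $m=5-\deg C_\kappa$. The plane curve $C_\kappa\cup L\subset Y$ has degree at most $3$, and therefore $m\ge3$.

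Near a general point of $L$ we can take $f=x^m$. By (1.7) and (1.8),
$$xg_x-g\in(x^{m-1}),\qquad xg_z\in(x^m).$$
Write $g=\sum_{j\ge1}g_j(z)x^j$. The first condition gives $g_j=0$ for $2\le j\le m-2$. Since $m\ge3$, the second shows that $g_1$ is a constant $\kappa_0$. Thus $y-\kappa_0x\in(x^{m-1})$ on $T$. It follows that $(y-\kappa_0x)^2$ vanishes on the primary component of $Y$ supported on $L$.

Near a point $p\in L\cap C_\kappa$, the function $c_{|L}$ is the slope of the tangent plane of $Y$ along $L$. It is therefore equal to $\kappa_0$, and $\kappa=c(p)=\kappa_0$. So all of $Y$ lies on the quadric $(y-\kappa_0x)^2=0$. $\square$

Set
$$Z=\{s\in U\ |\ \alpha_s=0\}.$$

**Corollary 1.3.**

1. *Either $Z=U$, or $Z$ is a nonempty union of hyperplanes and irreducible quadric cones of codimension one in $U$.*
2. *If $s=(f_1,f_2)$ has a zero at which $df_1\wedge df_2=0$, then $s\in Z$.*

*Proof.* By Theorem 1.2, $Z$ is the zero set of the single quartic form $\operatorname{Pf}(\alpha_s)$. If $Z\ne U$, then each irreducible component of $Z$ is a hypersurface on which some nonzero quadratic form $\alpha_{ij}$ vanishes. This gives (1).

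In the situation of (2), formula (1.6) shows that $\alpha_s\wedge d\alpha_s$ vanishes at the given point. But $\alpha_s\wedge d\alpha_s$ is $\operatorname{Pf}(\alpha_s)$ times a nowhere vanishing section of $\Omega^3(4)$. So $\operatorname{Pf}(\alpha_s)=0$, and $s\in Z$. $\square$

## §2. Cohomological lemmas.

**Lemma 2.1.** *Let $\Sigma\subset\mathbb P^3$ be a reduced irreducible surface of degree $\delta\le3$. Then $H^0(S^2E_{|\Sigma}(-j))=0$ for all $j\ge1$.*

*Proof.* It suffices to treat $j=1$. From (1.1) and $H^1(E(-2))=0$ we get
$$H^0(E_{|\Sigma}(\delta-2))=0. \tag{2.1}$$

Suppose that $0\ne\varphi\in H^0(S^2E_{|\Sigma}(-1))$. Its determinant is a section of $\mathcal O_\Sigma(-2)$, so $\varphi$ is nilpotent. Let $\pi:\widetilde\Sigma\to\Sigma$ be a resolution of singularities, with canonical class $K$, and let $h$ be the class of $\pi^*\mathcal O(1)$. The kernel of $\pi^*\varphi$ is a line bundle $\mathcal O(M)\subset\pi^*E$. The map $\varphi$ induces a nonzero map $\mathcal O(-M)\to\mathcal O(M-h)$. Thus $2M-h$ is effective, and $M$ is big.

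Write $M\sim_{\mathbb Q}M'+D$, with $M'$ an ample and $D$ an effective $\mathbb Q$-divisor. Let $\mathcal J$ be the multiplier ideal of $D$. Nadel's vanishing theorem [L, Theorem 9.4.8] gives
$$H^i(\mathcal J(K+M+nh))=0\qquad\text{for } i>0,\ n\ge0 .$$
The Euler characteristic of this sheaf is a polynomial of degree exactly $2$ in $n$. It is therefore nonzero for some $n\in\{0,1,2\}$, and so $H^0(\mathcal O(K+M+2h))\neq0$.

Since $\mathcal O(M)\subset\pi^*E$ and $\pi_*\mathcal O(K)\subset\omega_\Sigma=\mathcal O_\Sigma(\delta-4)$, we obtain a nonzero section of $E_{|\Sigma}(\delta-2)$. This contradicts (2.1). $\square$

**Lemma 2.2.** *For every plane $H$ we have $H^0(S^2E_{|2H})=0$.*

*Proof.* For a bundle $F$ on $\mathbb P^3$, let $\partial:H^0(F_{|H})\to H^1(F_{|H}(-1))$ be the connecting map of
$$0\to F_{|H}(-1)\to F_{|2H}\to F_{|H}\to0 .$$
By Lemma 2.1 it is enough to show that $\partial$ is injective for $F=S^2E$.

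If $H^0(E_{|H})=0$, then $E_{|H}$ is stable, hence simple, and $H^0(S^2E_{|H})=0$.

Otherwise let $0\ne\sigma\in H^0(E_{|H})$. Its zero scheme $X$ is finite because $H^0(E_{|H}(-1))=0$, and it has length $k>0$. We have exact sequences
$$0\to\mathcal O_H\xrightarrow{\sigma}E_{|H}\to\mathcal I_X\to0,\qquad 0\to E_{|H}\xrightarrow{\sigma}S^2E_{|H}\to\mathcal I_X^2\to0 .$$
They show that $H^0(S^2E_{|H})$ is spanned by $\sigma^2$, and that multiplication by $\sigma$ is injective on $H^1(E_{|H}(-1))$.

From $H^0(E)=H^1(E(-2))=0$ we get $H^0(E_{|2H})=0$, so $\partial\sigma\ne0$. Hence $\partial(\sigma^2)=2\sigma\,\partial\sigma\neq0$. $\square$

For a nonzero form $\Phi$, let $\Phi_{\mathrm{red}}$ be the product of its distinct irreducible factors.

**Corollary 2.3.** *Let $\Phi\neq0$ be a form of degree $6$ that is not a cube. Then multiplication by $\Phi/\Phi_{\mathrm{red}}$ is injective on $H^1(S^2E(-4))$.*

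*Proof.* Let $G$ be a form of degree $\delta$. The kernel of
$$G:H^1(S^2E(j-\delta))\to H^1(S^2E(j))$$
is a quotient of $H^0(S^2E(j)_{|\{G=0\}})$. Applying Lemma 2.1 to one irreducible factor at a time, we see that every nonzero form of degree $\le3$ acts injectively on $H^1(S^2E(-4))$. This settles the case $\deg\Phi_{\mathrm{red}}\ge3$.

Suppose that $\deg\Phi_{\mathrm{red}}\le2$. Since $\Phi$ is not a cube, it is $x^5y$ or $x^4y^2$ for independent linear forms $x,y$. So $\Phi/\Phi_{\mathrm{red}}=x^2G$ with $\deg G=2$. The form $G$ acts injectively on $H^1(S^2E(-4))$, and by Lemma 2.2 the form $x^2$ acts injectively on $H^1(S^2E(-2))$. $\square$

## §3. The proof of Theorems 0.1 and 0.2.

**Lemma 3.1.** *Suppose that $\dim U\ge5$. Then there are $s_1,s_2\in U$ whose span lies in $Z$ and such that the sextic $\langle s_1,s_2\rangle$ is nonzero and is not a cube.*

*Proof.* **I. Suppose that $h^0(E(2))\ge2$.** Take independent sections $s',s''\in H^0(E(2))$. Since $s'$ vanishes in codimension two, the quartic $\langle s',s''\rangle$ is nonzero. Let $l$ be a linear form that does not divide it, and put $s_1=ls'$, $s_2=ls''$. Their span lies in $Z$ by Lemma 1.1 (3), and $l^2\langle s',s''\rangle$ is not a cube.

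**II. Suppose that $h^0(E(2))\le1$.** We first find $s_1\in Z$ that vanishes on a curve. If $H^0(E(2))=0$, any nonzero element of $Z$ will do, and one exists by Corollary 1.3 (1).

If $H^0(E(2))=\mathbb Cs'$, choose $s\in U$ outside the $4$-dimensional space of multiples of $s'$. The quintic $\langle s',s\rangle$ is nonzero. Let $p$ be a point of this quintic with $s'(p)\ne0$. In a local frame at $p$ whose first vector is $s'$, we have $s=(f_1,f_2)$ with $f_2(p)=0$. Choose a linear form $l$ such that $f_1+l$ vanishes to order at least $2$ at $p$. Then $s_1=s+ls'$ lies in $Z$ by Corollary 1.3 (2). It is not a multiple of $s'$, so it vanishes on a curve.

By Corollary 1.3 (1), there is a symmetric bilinear form $P$ on $U$, possibly zero, such that
$$s_1\in\{s\ |\ P(s,s)=0\}\subset Z.$$
If $P(s_1,s_2)=P(s_2,s_2)=0$, then the span of $s_1$ and $s_2$ lies in $Z$. These two conditions define a subset of $\mathbb P(U/\mathbb Cs_1)$. That space has dimension at least $3$, so the subset contains a line or a smooth conic.

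Since $s_1$ vanishes in codimension two, the linear map $s_2\mapsto\langle s_1,s_2\rangle$ is injective on $U/\mathbb Cs_1$. We thus obtain a line or a conic in the projective space of sextics.

The map $q\mapsto q^3$ from the projective space of quadrics to that of sextics is injective and pulls $\mathcal O(1)$ back to $\mathcal O(3)$. So every curve in its image has degree divisible by $3$. Hence our line or conic contains a sextic that is not a cube. $\square$

**Lemma 3.2.** *Suppose that the span of $s_1,s_2\in U$ lies in $Z$ and that $\Phi=\langle s_1,s_2\rangle\ne0$. Then $(\Phi/\Phi_{\mathrm{red}})\,\xi=0$.*

*Proof.* Define a rational homomorphism $\theta_a:E\dashrightarrow E(-4)$ on $W_a$ by
$$\theta_as_1=t_a(s_1),\qquad\theta_as_2=t_a(s_2).$$
By Lemma 1.1 (1), $\theta_b-\theta_a=\xi_{ab}$. Since $S^2E$ is a direct summand of $\mathcal End\,E$, it suffices to prove that $(\Phi/\Phi_{\mathrm{red}})\theta_a$ is regular on $W_a$. We drop the index $a$.

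The map $\theta$ is regular where $\Phi\neq0$. Let $\Sigma=\{v=0\}$ be an irreducible component of $\{\Phi=0\}$, of multiplicity $m$. We must show that $v^{m-1}\theta$ is regular at a general point of $\Sigma$.

**I. Suppose that a nonzero section $s$ in the span vanishes on $\Sigma$.** By (1.1) the form $v$ is linear, and $s=vs'$. By Lemma 1.1 (3), $\theta s'=t(s)/v$ is regular. Complete $s$ to a basis $s,s''$ of the span. Then $\theta s''$ is regular, and $\langle s',s''\rangle$ is a nonzero constant multiple of $\Phi/v$. By Cramer's rule, $(\Phi/v)\theta$ is regular.

**II. Suppose that no nonzero section in the span vanishes on $\Sigma$.** Near a general point of $\Sigma$ there is a frame $s_1,e$ with
$$s_2=\psi s_1+v^me .$$
The function $\psi$ is not constant on $\Sigma$. So $d\psi$ and $dv$ are independent at a general point $p\in\Sigma$.

Put $c=\psi(p)$, and consider
$$s=s_2-cs_1=(\psi-c,\ v^m),\qquad t(s)=(\tau_1,\tau_2).$$
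Since $\alpha_s=0$, formula (1.6) gives
$$m\tau_1v^{m-1}\,dv-\tau_2\,d\psi\equiv0\pmod{(\psi-c,\ v^m)} .$$
Thus $\tau_2$ and $\tau_1v^{m-1}$ lie in the ideal $(\psi-c,v^m)$ at $p$. It follows that $t(s)$ vanishes at $p$.

The section
$$v^m\theta e=t(s_2)-\psi\,t(s_1)$$
is regular and does not depend on $p$. Its value at $p$ is that of $t(s)$, which is zero. As $p$ is general, this section vanishes on $\Sigma$. So $v^{m-1}\theta e$ is regular. Since $\theta s_1$ is also regular, the lemma follows. $\square$

*Proof of Theorem 0.2.* Nüssler and Trautmann proved that an instanton bundle with $H^0(E(1))\ne0$ satisfies $\operatorname{Ext}^2(E,E)=0$ ([NT]; see also [CTT, 1.4]). So we may assume (1.1).

Let $\xi\in H^1(S^2E(-4))$. Choose $s_1,s_2$ as in Lemma 3.1, and put $\Phi=\langle s_1,s_2\rangle$. By Lemma 3.2, $(\Phi/\Phi_{\mathrm{red}})\xi=0$. By Corollary 2.3, $\xi=0$. Serre duality now gives $H^2(S^2E)=0$. $\square$

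*Proof of Theorem 0.1.* An instanton bundle is the cohomology of a monad
$$\mathcal O(-1)^k\to\mathcal O^{2k+2}\to\mathcal O(1)^k .$$
This gives $H^2(E(3))=H^3(E(3))=0$ and $\chi(E(3))=40-5k$. For $k\le7$ we obtain $h^0(E(3))\ge5$, and Theorem 0.2 applies. $\square$

## §4. Two examples.

Neither result of this section is used above.

**Proposition 4.1.** *There are instanton bundles $E_+,E_-$ of charge $3$ with $H^2(E_+\otimes E_-)\ne0$. Consequently, the moduli space of framed instanton bundles of rank $4$ and charge $6$ is not smooth of dimension $96$.*

*Proof.* Let $Q$ be a smooth quadric. Base point free pencils in $|\mathcal O_Q(4,0)|$ and $|\mathcal O_Q(0,4)|$ define special 't Hooft bundles [HN] of charge $3$, with exact sequences
$$0\to\mathcal O(-1)^2\to E_+\to\mathcal O_Q(-3,1)\to0,$$
$$0\to\mathcal O(-1)^2\to E_-\to\mathcal O_Q(1,-3)\to0 .$$
Since $H^3(E_-(-1))=0$ and $H^2$ is right exact on $Q$, we get surjections
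$$H^2(E_+\otimes E_-)\twoheadrightarrow H^2(E_-\otimes\mathcal O_Q(-3,1))\twoheadrightarrow H^2(\mathcal O_Q(-2,-2))=\mathbb C .$$

Frame $F=E_+\oplus E_-$ along a general line $\ell$. The tangent space of the framed moduli space at $F$ is $H^1(\mathcal I_\ell\otimes\mathcal End\,F)$ [HL, Theorem 8.1]. The sheaf $\mathcal I_\ell\otimes\mathcal End\,F$ has Euler characteristic $-96$. Its $H^3$ vanishes, and its $H^2$ equals $H^2(\mathcal End\,F)\ne0$. So the tangent space has dimension greater than $96$.

The underlying reduced space is not smooth of dimension $96$ at $F$ either. If it were, the ADHM equations would present the moduli scheme near $F$ as an irreducible locally complete intersection. Special 't Hooft bundles form an irreducible family, and $H^2(\mathcal End(E_+\oplus E_+))=0$. So $F$ is a limit of smooth points of the scheme. The scheme would therefore be reduced near $F$, hence smooth of dimension $96$, which is a contradiction. $\square$

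The second example uses Frobenius powers in the manner of [KPR].

**Proposition 4.2.** *Over an algebraically closed field of characteristic $5$ there is an instanton bundle $E$ of charge $6$ with $H^2(S^2E)\ne0$.*

*Proof.* Take coordinates $z_0,z_1,w_0,w_1$. Put $q=z_0w_1-z_1w_0$, and let $\Sigma$ be the surface $q^2=0$. Since $z_0^5w_1^5-z_1^5w_0^5=q^5$, the ratio
$$(z_0^5:w_0^5)=(z_1^5:w_1^5)$$
defines a morphism $\Sigma\to\mathbb P^1$. It gives a surjection $\mathcal Oe_1\oplus\mathcal Oe_2\to\mathcal A$ onto a line bundle $\mathcal A$ on $\Sigma$. The kernel is a vector bundle, which we call $E(-2)$. Then $c_1(E)=0$.

The section $q^2e_1$ of $E(2)$ vanishes on the multiple line
$$Y=\{q^2=z_0^5=z_1^5=0\}.$$
Where $w_i\ne0$, its ideal is $(q^2,z_i^5)$. So $Y$ has degree $10$ and lies on no quadric. Hence $c_2(E)=6$ and $H^0(E)=0$.

Project $Y$ to the line with coordinates $w_0,w_1$, and grade by the degree in $z_0,z_1$. The direct image of $\mathcal O_Y$ is $\mathcal R_0\oplus\dots\oplus\mathcal R_5$, where
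$$\mathcal R_0=\mathcal O,\qquad \mathcal R_1=\mathcal O(-1)^2,\qquad \mathcal R_2=\operatorname{Coker}\big(\mathcal O(-4)\xrightarrow{q^2}\mathcal O(-2)^3\big)=\mathcal O(-1)^2 .$$
The line bundle $\mathcal R_5$ has local generators $qz_i^4/w_i^6$, so $\mathcal R_5=\mathcal O(-2)$. The fibers are graded complete intersections with socle in degree $5$, so $\mathcal R_{5-j}\simeq\mathcal R_j^*(-2)$. Thus $h^0(\mathcal O_Y)=1$ and $H^1(E(-2))=H^1(\mathcal I_Y)=0$. So $E$ is an instanton bundle.

The sections $n_i=w_i^5e_1-z_i^5e_2$ of $E(3)$ satisfy
$$z_0^5n_1-z_1^5n_0=q^3\cdot q^2e_1,\qquad w_0^5n_1-w_1^5n_0=q^3\cdot q^2e_2 .$$
The right-hand sides vanish after restriction of $E$ to $\Sigma$. So $n_0$ and $n_1$ generate a locally cyclic subsheaf of $E(-2)_{|\Sigma}$. It maps onto the line bundle $\operatorname{Ker}(\mathcal O_\Sigma^2\to\mathcal A)$, hence isomorphically.

Therefore $E_{|\Sigma}$ is a direct sum of two line bundles, and $H^0(S^2E_{|\Sigma})\ne0$. Since $E$ is simple and $\Sigma$ is a quartic, this group injects into $H^1(S^2E(-4))=H^2(S^2E)^*$. $\square$

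## References

[ADHM] M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin, Yu. I. Manin, *Construction of instantons*, Phys. Lett. A 65 (1978).

[B] W. Barth, *Some properties of stable rank-2 vector bundles on $\mathbb P_n$*, Math. Ann. 226 (1977).

[CTT] I. Coandă, A. Tikhomirov, G. Trautmann, *Irreducibility and smoothness of the moduli space of mathematical 5-instantons over $\mathbb P_3$*, Internat. J. Math. 14 (2003); arXiv:math/0206064.

[ES] G. Ellingsrud, S. A. Strømme, *Stable rank-2 vector bundles on $\mathbb P^3$ with $c_1=0$ and $c_2=3$*, Math. Ann. 255 (1981).

[H] R. Hartshorne, *Stable vector bundles of rank 2 on $\mathbb P^3$*, Math. Ann. 238 (1978).

[Ha] F. Han, *On moduli spaces of 4- or 5-instanton bundles*, arXiv:alg-geom/9711028.

[HL] M. Hauzer, A. Langer, *Moduli spaces of framed perverse instantons on $\mathbb P^3$*, arXiv:1003.5859.

[HN] A. Hirschowitz, M. S. Narasimhan, *Fibrés de 't Hooft spéciaux et applications*, Progr. Math. 24, Birkhäuser, 1982.

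[JV] M. Jardim, M. Verbitsky, *Trihyperkähler reduction and instanton bundles on $\mathbb{CP}^3$*, Compos. Math. 150 (2014); arXiv:1103.4431.

[KO] P. I. Katsylo, G. Ottaviani, *Regularity of the moduli space of instanton bundles $MI_{\mathbb P^3}(5)$*, Transform. Groups 8 (2003); arXiv:math/9911184.

[KPR] N. Mohan Kumar, C. Peterson, A. P. Rao, *Construction of low rank vector bundles on $\mathbb P^4$ and $\mathbb P^5$*, J. Algebraic Geom. 11 (2002).

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[LeP] J. Le Potier, *Sur l'espace de modules des fibrés de Yang et Mills*, Progr. Math. 37, Birkhäuser, 1983.

[MT] D. Markushevich, A. Tikhomirov, *Unirationality of instanton moduli space for small charges*, arXiv:2412.02363.

[NT] T. Nüssler, G. Trautmann, *Multiple Koszul structures on lines and instanton bundles*, Internat. J. Math. 5 (1994).

[R] A. P. Rao, *Mathematical instantons with maximal order jumping lines*, Pacific J. Math. 178 (1997).

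[S] M. Skiti, *Sur une famille de fibrés instantons*, Math. Z. 225 (1997).
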